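\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathfrak M}
\newcommand{\mass}{\mathbf m}
\newcommand{\Pia}{\Pi^{\mathrm a}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
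\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Bridgeland walls over cones of polarizations]
{Walls for Bridgeland stability conditions on surfaces over cones of polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Walls, Bridgeland stability, Harder-Narasimhan filtration, nef cone.}
\subjclass[2020]{Primary 14F08; Secondary 14D20, 14J60}

\begin{abstract}
For rational classes $\beta$ and $\omega$ on a smooth projective surface, Lo and Qin proved that the mini-walls of a fixed numerical type on the ray of Bridgeland stability conditions $\sigma_{\beta, m\omega}$, $m>0$, are locally finite and bounded above. We replace the ray by the ample part of an arbitrary rational polyhedral cone of nef classes, and prove that the total number of walls is finite, with no restriction on the volume. The same holds for the Harder-Narasimhan filtrations of any set of objects of bounded mass. The hypothesis on the cone is necessary; in particular, the whole ample cone meets finitely many walls of each type if and only if the nef cone is rational polyhedral. We also remove the rationality of $\beta$ at large volume, and give a condition for finiteness at small volume which is sharp on abelian surfaces.
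\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X$ be a smooth complex projective surface. By the work of Bridgeland \cite{Bri1, Bri2} and Arcara-Bertram \cite{AB}, each pair $\beta, \omega \in \Num(X)_\R$ with $\omega$ ample defines a stability condition $\sigma_{\beta,\omega}$ on $\D^b(X)$. The semistable objects of a fixed numerical type change only along walls. These are locally finite by the support property \cite{Tod2, BMS}, but this leaves open how many walls are crossed when $(\beta,\omega)$ leaves every compact set.

Lo and Qin \cite[Theorem~1.1]{LQ} studied this question on the ray $\sigma_{\beta,m\omega}$, $m>0$, where walls are called mini-walls. For rational $\beta$ and $\omega$, they proved that the mini-walls are locally finite and that there are none for large $m$. Maciocia \cite{Mac} bounded the walls in the half-planes $\sigma_{\beta+x\omega,m\omega}$ attached to an integral $\omega$, and a rational ray meets only finitely many actual walls \cite[Sect.~6]{MS}. On abelian surfaces, walls can accumulate at irrational boundary points of such a half-plane \cite{YY}. Lahoz and Rojas \cite{LR} studied the limits of HN-filtrations as $m \to 0$, and large volume rays in higher dimension are treated by Xu \cite{Xu}. In all these results the direction of $\omega$ is fixed. For a moving direction, Bertram and Martinez \cite{BeM} realized the change of polarization for sheaves as Bridgeland wall-crossing. On Weierstrass elliptic surfaces, Liu, Lo and Martinez \cite{LLM} and Lo \cite[Sect.~12]{Lo} bounded the mini-walls along certain hyperbolas which approach the fiber class.

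In this paper we let both the volume and the direction of $\omega$ vary, up to the boundary of the ample cone, on an arbitrary surface. We record the numerical type of an object by its Chern character $v$, and write $\M_{\beta,\omega}(v)$ for the set of $\sigma_{\beta,\omega}$-semistable objects of type $v$. Walls are counted by the classes that define them (Definition~\ref{def-wall}). A {\it rational polyhedral nef cone} is a cone $\Pi \subset \Num(X)_\R$ generated by finitely many rational nef classes. We put $\Pia = \Pi \cap \Amp(X)$.

\begin{theorem} \label{thm1}
Let $\beta \in \Num(X)_\Q$, and let $\Pi$ be a rational polyhedral nef cone. Put $S = \{\beta\} \times \Pia$.
\begin{enumerate}
\item[(i)] For every $v$, only finitely many walls of type $v$ meet $S$. There is a finite partition of $S$ into connected semialgebraic sets on each of which $\M_{\beta,\omega}(v)$ is constant.
\item[(ii)] Let $\mathcal S$ be a set of objects of bounded mass, such as a single object or the union of the sets $\M_{\beta,\omega}(v)$ over $S$. There is a finite partition of $S$ into connected semialgebraic sets on each of which the HN-filtration of every $E \in \mathcal S$ is constant.
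\end{enumerate}
\end{theorem}

Every real ample ray lies in such a cone. On toric, del Pezzo and geometrically ruled surfaces, one can take $\Pia$ to be the whole ample cone.

For irrational $\beta$, the only obstruction comes from finitely many points. Write $e^{-\beta}v = (r,c,s)$. If $s=0$, we call $\beta$ the only {\it end point} of $(v,\beta,\Pi)$. If $s \ne 0$, the end points are the classes
\begin{equation} \label{endpoint}
\beta + \frac{s}{c \cdot f}\, f, \qquad f \in \Pi, \quad f^2 = 0, \quad c \cdot f \neq 0.
\end{equation}
Such an $f$ is a multiple of a generator of $\Pi$. So there are finitely many end points, and they are rational when $\beta$ is.

\begin{theorem} \label{thm2}
Let $\Pi$ be a rational polyhedral nef cone.
\begin{enumerate}
\item[(i)] Both conclusions of Theorem~\ref{thm1} hold for $S = \mathfrak B \times (\omega_0 + \Pi)$, where $\mathfrak B \subset \Num(X)_\R$ is any closed ball and $\omega_0$ is any real ample class.
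\item[(ii)] Let $\beta \in \Num(X)_\R$ and $a>0$. The conclusion of Theorem~\ref{thm1}~(i) holds for $S = \{\beta\} \times \{\omega \in \Pia \mid \omega^2 \ge a\}$. It holds for $S = \{\beta\} \times \Pia$ and a given $v$ if all the end points of $(v,\beta,\Pi)$ are rational.
\end{enumerate}
\end{theorem}

In particular, Theorems~1.1 and~4.4 of \cite{LQ} hold for all real $\beta$ and $\omega$ (Corollary~\ref{cor-mini}). Moreover, the moduli change only finitely often along any semialgebraic path in one of these sets $S$. This covers the hyperbolas of constant volume approaching any rational nef class of square zero, on any surface. The condition on end points is sharp on abelian surfaces (Proposition~\ref{abelian}). The condition on the cone is sharp on every surface:

\begin{theorem} \label{thm3}
Let $\beta \in \Num(X)_\R$, and let $\Sigma \subset \Amp(X)$ be path-connected and closed under positive scaling. Put $S = \{\beta\} \times \{\omega \in \Sigma \mid \omega^2 \ge 1\}$. The following are equivalent:
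\begin{enumerate}
\item[(i)] $\Sigma$ is contained in a rational polyhedral nef cone;
\item[(ii)] for every $v$, only finitely many sets $\M_{\beta,\omega}(v)$ occur on $S$;
\item[(iii)] for every $v$, only finitely many walls of type $v$ meet $S$.
\end{enumerate}
If $\beta$ is rational, the same is true for $S = \{\beta\} \times \Sigma$.
\end{theorem}

The difficulty in Theorem~\ref{thm1}~(i) is that the constants in the support property degenerate at the boundary of the ample cone. We use instead that the semistable objects of a given non-integral phase depend only on one real linear form, a principle that we take from Li \cite{Li}. It yields a Bogomolov inequality for all polarizations at once, which we combine with the polyhedral structure of $\Pi$. For Theorem~\ref{thm1}~(ii), we attach to each object a convex function with integral slopes on a rational polyhedral cone, and apply Dickson's lemma. This function is a relative of the Chern degree functions of \cite{LR}, whose convex behavior for a fixed polarization is noted in \cite{PP}, and of the deformed masses of \cite{HR}. The proofs do not give effective bounds.

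Sect.~2 collects the background. In Sect.~3 we prove Theorem~\ref{thm1}~(i) and Theorem~\ref{thm2}~(ii). Theorem~\ref{thm1}~(ii) is proved in Sect.~4, Theorem~\ref{thm2}~(i) in Sect.~5, and Theorem~\ref{thm3} in Sect.~6.

\bigskip\noindent
{\bf Conventions}: We fix a very ample class $H$ and a Euclidean norm on $\Num(X)_\R$. The lattice of numerical Chern characters is denoted by $\Lambda$. A class is pseudoeffective if it is nonnegative on $\Nef(X)$. If two sequences of pseudoeffective classes have bounded sum, then both are bounded.

\section{\bf Preliminaries}

\subsection{\bf The stability conditions $\sigma_{\beta,\omega}$}

For $w \in \Lambda_\R$, write $e^{-\beta}w = (\rk(w), c^\beta(w), s^\beta(w))$. Thus $c^\beta = c_1 - \beta \rk$ and $s^\beta = \ch_2 - \beta \cdot c_1 + \frac{\beta^2}{2}\rk$. The pairing
$$
\langle w, w' \rangle = c^\beta(w) \cdot c^\beta(w') - \rk(w)s^\beta(w') - \rk(w')s^\beta(w)
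$$
does not depend on $\beta$. The heart $\mathcal A_{\beta,\omega}$ of $\sigma_{\beta,\omega}$ is generated under extensions by torsion sheaves, $\mu_\omega$-semistable sheaves of slope $>\beta\cdot\omega$, and the shifts $F[1]$ of $\mu_\omega$-semistable sheaves of slope $\le \beta\cdot\omega$. The central charge is
$$
Z_{\beta,\omega} = -s^\beta + \frac{\omega^2}{2}\rk + \, i\, \omega \cdot c^\beta.
$$
We often identify $(\beta,\omega)$ with $\sigma_{\beta,\omega}$. We rely on the following known results.

\begin{theorem} \label{known}
\begin{enumerate}
\item[(i)] The $\sigma_{\beta,\omega}$ have the support property on $\Lambda$, and depend continuously on $(\beta,\omega) \in \Num(X)_\R \times \Amp(X)$.
\item[(ii)] There is a constant $C_\omega$ such that every $\sigma_{\beta,\omega}$-semistable object $E$, with $e^{-\beta}\ch(E) = (r,c,s)$, satisfies
$$
(\omega \cdot c)^2 \ge 2\omega^2 rs, \qquad c^2 - 2rs + C_\omega (\omega\cdot c)^2 \ge 0.
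$$
\item[(iii)] The cohomology sheaves of the $\sigma_{0,H}$-semistable objects in $\mathcal A_{0,H}$ of a fixed class form a bounded family.
\item[(iv)] If $L$ is a line bundle and $\beta - c_1(L)$ is a positive multiple of $\omega$, then $L[1]$ is $\sigma_{\beta,\omega}$-semistable.
\end{enumerate}
\end{theorem}

For (i) and (ii), see \cite[Theorems~6.10 and~6.13]{MS}. Part (iii) is due to Toda \cite{Tod1}; see also \cite[Sect.~4]{PT} and \cite[Sect.~6]{MS}. Part (iv) follows from \cite[Corollary~3.11]{BMS}, and for irrational classes by passing to the limit.

We recall some standard consequences of (i), from \cite{Bri1} and \cite[Sect.~3]{BM}. Semistable objects have finite filtrations with stable factors of the same phase. Stability of an object is an open condition, semistability is closed, and the extreme phases $\phi^\pm$ are continuous. In particular, for $\sigma$ near $\sigma_0$, the $\sigma$-HN factors of $E$ are the $\sigma$-HN factors of its $\sigma_0$-HN factors.

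If $A_1, \ldots, A_k$ are the $\sigma$-HN factors of $E$, we call $(\ch(A_1), \ldots, \ch(A_k))$ the {\it HN-type} of $E$. The {\it mass} $\sum_i |Z(A_i)|$ is continuous in $\sigma$. A set of objects has {\it bounded mass} if their masses are bounded for one, and hence for each, $\sigma_{\beta,\omega}$ \cite[Sect.~9]{Bri2}. By the support property, such a set has finitely many HN-types at each fixed $(\beta,\omega)$.

\begin{lemma} \label{phase1}
Let $E$ be $\sigma_{\beta,\omega}$-semistable of phase $1$, with $e^{-\beta}\ch(E) = (r,c,s)$. Then $r \le 0 \le s$ and $2rs \le c^2 \le 0$. If $r=0$, then $c=0$.
\end{lemma}
\begin{proof}
We have $\omega \cdot c = 0$ and $r\omega^2/2 < s$. Apply Theorem~\ref{known}~(ii) and the Hodge Index Theorem.
\end{proof}

\subsection{\bf Factors and walls}

No condition on the phase is imposed in the definition of $\M_\sigma(v)$.

\begin{definition} \label{def-wall}
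A class $w$ is a {\it factor} of $v$ at $\sigma$ if it is the class of a nonzero direct summand of an object of $\M_\sigma(v)$. For a set $S$ of pairs $(\beta,\omega)$, let $\Fac_S(v)$ be the set of factors of $v$ at points of $S$. If $w \notin \Q v$, the {\it wall of type $v$ defined by $w$} is the set of pairs at which $w$ is a factor of $v$. We say that {\it finitely many walls of type $v$ meet $S$} if $\Fac_S(v)$ is finite.
\end{definition}

\begin{remark} \label{rmk-wall}
A class $w \ne v$ is a factor exactly when $w$ and $v-w$ are classes of semistable objects of the same phase. So the classes of the stable factors of any $E \in \M_\sigma(v)$ are factors. The factors at one point $\sigma$ form a finite set by the support property, and this set is determined by $\M_\sigma(v)$. Hence, if $\Fac_S(v)$ is infinite, then infinitely many different sets $\M_\sigma(v)$ occur on $S$.
\end{remark}

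\begin{lemma} \label{partition}
Let $S \subset \Num(X)_\R \times \Amp(X)$ be semialgebraic. Let $V \subset \Lambda$ be a finite set such that $\Fac_S(v)$ is finite for all $v \in V$. Then $S$ has a finite partition into connected semialgebraic sets $T$ with the following property. If the HN factors of an object at one point of $T$ have classes in $V$, then its HN-filtration is constant on $T$.
\end{lemma}
\begin{proof}
Partition $S$ by the signs of the polynomials $\im \big(\overline{Z_{\beta,\omega}(w)}\, Z_{\beta,\omega}(w')\big)$, where $w, w' \in \bigcup_{v \in V} \Fac_S(v)$, and then into connected components. Let $T$ be one of the finitely many pieces.

Let $\ch(A) \in V$. The locus in $T$ where $A$ is semistable is closed. Near a point of this locus, the stable factors of $A$ remain stable, with phases close to each other. On $T$ their charges remain $\R$-proportional, so their phases remain equal. Thus the locus is also open, and it is empty or all of $T$.

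It follows that the given HN factors are semistable on all of $T$. The difference between the phases of two of them is continuous. If it vanished at one point, it would be an integer everywhere on $T$, and hence identically zero. So the order of the phases is preserved.
\end{proof}

\subsection{\bf Polyhedral cones in hyperbolic lattices}

Let $L$ be a lattice of signature $(1,n)$, and let $\mathcal C$ be a component of $\{x \in L_\R \mid x^2>0\}$. For $L = \Num(X)$, we take the component containing $H$. Two nonzero vectors in $\overline{\mathcal C}$ have positive product, unless they are proportional and isotropic. Let $\Pi \subset \overline{\mathcal C}$ be generated by finitely many pairwise non-proportional vectors. It follows that every isotropic vector of $\Pi$ is a multiple of a generator. Moreover, if $f$ is a generator, every $\eta \in \Pi$ can be written as
\begin{equation} \label{yf+h}
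\eta = yf + h, \qquad y \ge 0, \quad h \in \Pi, \quad \|h\| \le C\, h \cdot f,
\end{equation}
where $h$ is a combination of the other generators and $C$ depends only on $\Pi$.

Put $\Xi_K = \{\xi \in L \mid -K \le \xi^2 < 0\}$. The next lemma is classical; compare \cite{MW, MY}.

\begin{lemma} \label{lattice1}
Let $\Pi \subset \overline{\mathcal C}$ be a rational polyhedral cone. Only finitely many $\xi \in \Xi_K$ are orthogonal to a point of $\Pi \cap \mathcal C$.
\end{lemma}
\begin{proof}
Let $f_j \in L$ be the generators. Suppose that $\xi$ is orthogonal to $\sum_{j \in J}\lambda_j f_j \in \mathcal C$, with all $\lambda_j>0$. If $j \in J$ and $\xi \cdot f_j \ne 0$, then $\xi \cdot f_k$ has the opposite sign for some $k \in J$. The reflection in $\xi^\perp$ preserves $\overline{\mathcal C}$. Pairing the reflection of $f_j$ with $f_k$ gives
$$
2\,|\xi \cdot f_j|\,|\xi \cdot f_k| \le K\, f_j \cdot f_k.
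$$
By integrality, $\xi \cdot f_j$ is bounded for all $j \in J$. So $\xi$ has bounded product with $\sum_{j \in J} f_j \in \mathcal C$. Since $\xi^2 \ge -K$, this bounds $\xi$.
\end{proof}

\begin{lemma} \label{lattice2}
There is a positive integer $K$ with the following property. If a subset $\Sigma \subset \mathcal C$ lies in no rational polyhedral subcone of $\overline{\mathcal C}$, then infinitely many $\xi \in \Xi_K$ take both positive and negative values on $\Sigma$.
\end{lemma}
\begin{proof}
By reduction theory \cite[Chapter~II, Sect.~4]{AMRT}, there is a rational polyhedral cone $F \subset \overline{\mathcal C}$ whose translates under the isometries of $L$ preserving $\mathcal C$ cover $\mathcal C$. Write $F = \{x \mid \xi_i \cdot x \ge 0\}$ with finitely many nonzero $\xi_i \in L$, and choose $K \ge \max_i(-\xi_i^2)$. Each translate of $\xi_i$ lies in $\Xi_K$ or has constant sign on $\mathcal C$. So the points of $\mathcal C$ with prescribed signs on $\Xi_K$ lie in a single translate of $F$.

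Suppose that only finitely many $\xi \in \Xi_K$ take both signs on $\Sigma$. Fix $x_0 \in \Sigma$. Let $\Xi'$ consist of these $\xi$ and of those which vanish somewhere on a fixed small ball about $x_0$. It is finite by Lemma~\ref{lattice1}. The convex set
$$
R = \{x \in \mathcal C \mid (\xi \cdot x)(\xi \cdot x_0) \ge 0 \text{ for all } \xi \in \Xi_K - \Xi'\}
$$
contains $\Sigma$ and the ball. So the points of $R$ on none of the hyperplanes $\xi^\perp$, $\xi \in \Xi_K$, are dense in $R$. They have finitely many sign patterns. Hence $R$ lies in finitely many translates of $F$, and these generate a rational polyhedral cone.
\end{proof}

\section{\bf Finiteness of walls of a fixed type}

In this section we prove an inequality for semistable objects which involves all polarizations, and use it to bound the factors of $v$.

Let $\sigma$ have central charge $Z$, and let $\ell$ be a real linear combination of $\re Z$ and $\im Z$. For an object $E$ with HN factors $A_i$, put
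$$
\mass_\sigma(E;\ell) = \sum_i |\ell(A_i)|.
$$
The following principle underlies the real reduction in \cite{Li}, and extends the Nested Wall Theorem of \cite{Mac}. We include a proof.

\begin{lemma} \label{constant}
Let $\sigma_\tau$ be a continuous family of our stability conditions over a connected space, with charges $Z_\tau$. Let $\theta(\tau)$ be a continuous real function such that all the forms $\im(e^{-i\pi\theta(\tau)}Z_\tau)$ are positive multiples of one form $\ell$. Then for every $E$, the $\sigma_\tau$-HN factor of phase $\theta(\tau)$ (possibly zero) and the number $\mass_{\sigma_\tau}(E;\ell)$ are independent of $\tau$.
\end{lemma}
\begin{proof}
A semistable object $A$ has phase in $\theta(\tau)+\Z$ if and only if $\ell(A)=0$. So the set of $\tau$ for which $A$ is stable of phase $\theta(\tau)$ is open. At a point $\tau_0$ of its closure, $A$ is semistable of phase $\theta(\tau_0)$. Its stable factors there are stable of phase $\theta(\tau)$ for all nearby $\tau$, so there is only one of them. The set is therefore closed as well. Hence the semistable objects of phase $\theta(\tau)$ do not depend on $\tau$.

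Now consider the HN factors of $E$ at $\tau_0$. Those with phase in $\theta(\tau_0)+\Z$ remain semistable. For $\tau$ near $\tau_0$, each of the others breaks into factors on which $\ell$ has a common nonzero sign. So both invariants are locally constant.
\end{proof}

To $(\beta,\omega)$ and a phase $\theta \in (0,1)$, we attach $\nu = -\cot(\pi\theta)$ and
\begin{equation} \label{Bt}
B = \beta + \nu\omega, \qquad t = \sqrt{(1+\nu^2)\,\omega^2}.
\end{equation}
A direct computation gives
\begin{equation} \label{form}
\frac{\im(e^{-i\pi\theta}Z_{\beta,\omega})}{\sin(\pi\theta)}
= -\re Z_{\beta,\omega} - \nu \im Z_{\beta,\omega} = s^B - \frac{t^2}{2}\rk.
\end{equation}

\begin{lemma} \label{key}
\begin{enumerate}
\item[(i)] The $\sigma_{\beta,\omega}$-HN factor of phase $\theta$ of an object depends only on $(B,t)$.
\item[(ii)] Let $E$ be $\sigma_{\beta,\omega}$-semistable of phase $\theta$ and rank $r$. Then $s^B(E) = rt^2/2$, and $c^B(E) = P + D$ where $P$ is nef, $P^2 \ge r^2t^2$, and $D$ is pseudoeffective.
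\end{enumerate}
\end{lemma}
\begin{proof}
(i) The triples $(\beta,\omega,\theta)$ with given $(B,t)$ are parametrized by $\theta$ and the ray of $\omega$. So they form a connected set, and Lemma~\ref{constant} applies by \eqref{form}.

(ii) The first claim follows from \eqref{form}. Put $\alpha = c^B(E)$. By (i), $E$ is $\sigma_{B,h}$-semistable of phase $1/2$ for every ample $h$ with $h^2 = t^2$. So $\alpha \cdot h > 0$, and $(\alpha \cdot h)^2 \ge r^2t^4$ by Theorem~\ref{known}~(ii). By homogeneity and continuity,
$$
\alpha \cdot h \ge |r|\, t \sqrt{h^2} \qquad \text{for all nef } h.
$$
For $\epsilon>0$, the class $\alpha_\epsilon = \alpha + \epsilon H$ is positive on $\Nef(X) - \{0\}$. So it attains a minimum $\mu \ge |r|t$ on $\{h \in \Nef(X) \mid h^2=1\}$, say at $h_0$. For $u$ nef and $x \ge 0$, we have $\alpha_\epsilon \cdot (h_0+xu) \ge \mu\sqrt{(h_0+xu)^2}$, with equality at $x=0$. Differentiating gives $(\alpha_\epsilon - \mu h_0)\cdot u \ge 0$. Thus $\alpha_\epsilon - \mu h_0$ is pseudoeffective. The classes $\mu h_0$ are therefore bounded as $\epsilon \to 0$, and we let $P$ be a limit point.
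\end{proof}

Integral phases are handled separately.

\begin{lemma} \label{vertical}
Fix $v$, a closed ball $\mathfrak B \subset \Num(X)_\R$, and a rational polyhedral nef cone $\Pi$. Then $v$ has finitely many factors in total at the points of $\mathfrak B \times \Pia$ with $\omega \cdot c^\beta(v) = 0$.
\end{lemma}
\begin{proof}
After a shift, which may change the sign of $v$, the objects involved have phase $1$. Let $w \ne v$ be a factor, and write $e^{-\beta}v = (r,c,s)$ and $e^{-\beta}w = (r',c',s')$. Lemma~\ref{phase1}, applied to $w$ and $v-w$, gives $r \le r' \le 0$, $0 \le s' \le s$ and $2rs \le c'^2 \le 0$. If $r=0$, then $c'=0$. Otherwise, consider the integral class $\xi = rc' - r'c$. Both $c$ and $c'$ lie in the negative definite space $\omega^\perp$, so $\xi \cdot \omega = 0$ and $\xi^2$ is bounded below. By Lemma~\ref{lattice1}, $\xi$ is bounded, and so is $w$.
\end{proof}

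\begin{proposition} \label{main-prop}
Fix $\beta \in \Num(X)_\R$, $v \in \Lambda$, and a rational polyhedral nef cone $\Pi$. For $n \ge 1$, let $\omega_n \in \Pia$ and let $w_n$ be a factor of $v$ at $(\beta,\omega_n)$. Assume that $\inf_n \omega_n^2>0$, or that all the end points of $(v,\beta,\Pi)$ are rational. Then $\{w_n\}$ has a bounded subsequence.
\end{proposition}
\begin{proof}
We pass to subsequences freely and omit the index $n$. By Lemma~\ref{vertical} and a shift, we may assume that $w' = w_n$ and $w'' = v - w_n$ are classes of semistable objects of a common phase in $(0,1)$. Changing the sign of $v$ does not affect the end points.

Write $e^{-\beta}v = (r,c,s)$, which is fixed, and use primes for the corresponding quantities of $w'$ and $w''$. Take $\nu, B, t$ from \eqref{Bt}, and put $\gamma = \nu\omega$, so that $t^2 = \omega^2+\gamma^2$. Put $\kappa = (c' \cdot \omega)/(c \cdot \omega) \in (0,1)$. By the definition of $\nu$ and the equality of phases,
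\begin{equation} \label{wall-eq}
s - \frac{r\omega^2}{2} = c \cdot \gamma, \qquad
s' - \frac{r'\omega^2}{2} = c' \cdot \gamma = \kappa\Big(s - \frac{r\omega^2}{2}\Big).
\end{equation}
Let $\alpha = c^B(v) = c - r\gamma$, and define $\alpha', \alpha''$ likewise. By Lemma~\ref{key}~(ii),
\begin{equation} \label{decomp}
\alpha' = P'+D', \quad \alpha'' = P''+D'', \quad P'^2 \ge r'^2t^2, \quad P''^2 \ge r''^2t^2,
\end{equation}
with $P', P''$ nef and $D', D''$ pseudoeffective. Since $\alpha = \alpha'+\alpha''$, we see that $\alpha'$ and $r't$ are bounded whenever $\alpha$ is bounded.

\medskip
{\bf Case 1: $\gamma$ is bounded.} Then $\alpha'$ and $r't$ are bounded. If $r'$ is bounded, so is $c' = \alpha'+r'\gamma$. So is $s'$, by \eqref{wall-eq} and $|r'|\omega^2 \le r'^2t^2$. It remains to exclude $|r'| \to \infty$. In that situation $t \to 0$ and $r't^2 \to 0$. In particular $\omega^2 \to 0$, so the end points are rational.

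Suppose that $s=0$. Then $\beta$ is rational, so $s'$ lies in a discrete subgroup of $\R$. By \eqref{wall-eq}, $s' = (r'-\kappa r)\omega^2/2 \to 0$. Hence eventually $s'=0$ and $r' = \kappa r$, a contradiction.

Suppose that $s \ne 0$, and let $\gamma \to \gamma_0$. Then $\gamma_0^2=0$ and $c \cdot \gamma_0 = s$. So $\gamma_0 = sf/(c \cdot f)$ for an isotropic generator $f$ of $\Pi$, and $B_0 = \beta+\gamma_0$ is an end point. Write $\pm\gamma = yf+h$ as in \eqref{yf+h}, with a fixed sign. Then $h \cdot f \to 0$, so $h \to 0$ and $y \to y_0>0$. From $2y\,h \cdot f \le \gamma^2 \le t^2$ we get $h = O(t^2)$. From $c \cdot (\gamma-\gamma_0) = -r\omega^2/2$ and $c \cdot f \ne 0$, we then get $y-y_0 = O(t^2)$. So $\delta = B - B_0$ is $O(t^2)$, and
$$
s^{B_0}(w') = \frac{r'}{2}(t^2+\delta^2) + \delta \cdot \alpha' \to 0.
$$
Since $B_0$ is rational, this number is eventually zero. Then $r' = -2\,\delta \cdot \alpha'/(t^2+\delta^2)$ is bounded, a contradiction.

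\medskip
{\bf Case 2: $\|\gamma\| \to \infty$ and $r=0$.} Here $\alpha = c$, so $\alpha'$ is bounded. Suppose that $r' \neq 0$ for some $n$. By \eqref{decomp}, $c$ is then the sum of a nef class of positive square and a pseudoeffective class. So $c$ is positive on $\Nef(X)-\{0\}$, and $\gamma = s\omega/(c \cdot \omega)$ is bounded, a contradiction. Thus $r'=0$, and $c'=\alpha'$ and $s' = \kappa s$ are bounded.

\medskip
{\bf Case 3: $\|\gamma\| \to \infty$ and $r \ne 0$.} Put $\eta = -r\gamma$. Since $\alpha = c+\eta$ is pseudoeffective, $\eta$ is eventually a positive multiple of $\omega$. Hence $\eta \in \Pia$, and
\begin{equation} \label{eta}
2\,c \cdot \eta = r^2\omega^2 - 2rs > 0, \qquad r^2t^2 = \eta^2 + r^2\omega^2.
\end{equation}
On the span of $w'$ and $w''$ we have $s^B = \frac{t^2}{2}\rk$, so that
\begin{equation} \label{pairing}
\langle u_1,u_2 \rangle = c^B(u_1) \cdot c^B(u_2) - \rk(u_1)\rk(u_2)\,t^2.
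\end{equation}
The class $u = rw'-r'v$ satisfies $e^{-B}u = (0,\xi,0)$, where $\xi = rc'-r'c$ is integral. So
\begin{equation} \label{xi}
\xi^2 = \langle u,u \rangle, \qquad \xi \cdot \alpha = \langle u,v \rangle.
\end{equation}
Put $P = P'+P''$ and $D = D'+D''$. Then
\begin{equation} \label{four}
\begin{split}
\langle v,v \rangle - (\alpha+P)\cdot D &= P^2 - r^2t^2 \\
&= (P'^2 - r'^2t^2) + (P''^2 - r''^2t^2) \\
&\quad + 2(P' \cdot P'' - |r'r''|t^2) + 2(|r'r''| - r'r'')t^2.
\end{split}
\end{equation}
The last four terms are nonnegative, by \eqref{decomp} and the Hodge Index Theorem.

Write $\eta = \sum_j \lambda_jf_j$, where $\lambda_j \ge 0$ and the $f_j$ are pairwise non-proportional generators of $\Pi$. We may assume that each $\lambda_j$ converges in $[0,\infty]$. Let $J \ne \emptyset$ be the set of $j$ with $\lambda_j \to \infty$. Put $f = \sum_{j \in J}f_j$ and $h = \sum_{j \notin J}\lambda_jf_j$, and let $h \to h_\infty$.

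\medskip
{\bf Case 3a: $f^2>0$ or $(c+h_\infty)\cdot f>0$.} For a large constant $k$, the classes $a = c+h+kf$ converge to some $a_\infty \in \mathcal C$, and eventually $\alpha - a \in \Pi$. Since $\alpha^2 \ge 2a \cdot (\alpha-a) \to \infty$, we get $t \to \infty$ from \eqref{pairing}. By \eqref{four} and $P \cdot D \ge 0$,
$$
a \cdot D \le \alpha \cdot D \le \langle v,v \rangle, \qquad
D^2 \ge 2\,\alpha \cdot D - \langle v,v \rangle \ge 2\,a \cdot D - \langle v,v \rangle.
$$
If $\|D\| \to \infty$, a limit point of $D/\|D\|$ is a nonzero pseudoeffective class $D_\infty$ with $D_\infty^2 \ge 0$ and $a_\infty \cdot D_\infty \le 0$. This contradicts the Hodge Index Theorem. So $D, D', D''$ are bounded, and so are $\alpha \cdot D$ and $P \cdot D = \alpha \cdot D - D^2$. The products of $P'$ or $P''$ with $D'$ or $D''$ are nonnegative and add up to $P \cdot D$, so they are bounded too.

The four terms in \eqref{four} are now bounded. Since $t \to \infty$, eventually $r'r'' \ge 0$, so $|r'| \le |r|$. By \eqref{pairing}, $\langle w',w' \rangle$ and $\langle w',w'' \rangle$ are bounded. By \eqref{xi}, so are $\xi^2$ and $\xi \cdot \alpha$.

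Choose a rational polyhedral cone $\Pi' \subset \overline{\mathcal C}$ containing $\Pi$, $H$ and a neighborhood of $a_\infty$. For a small fixed $\epsilon>0$, eventually $\alpha-\epsilon H \in \Pi' \cap \mathcal C$. If $\xi$ vanishes somewhere on the segment from $H$ to $\alpha-\epsilon H$, then $\xi$ is bounded by Lemma~\ref{lattice1}. Otherwise $\epsilon|\xi \cdot H| \le |\xi \cdot \alpha|$, and $\xi$ is bounded by the Hodge Index Theorem. Hence $c'$ is bounded. Finally, $\langle w',v \rangle = c' \cdot c - rs' - r's$ is bounded, and therefore so is $s'$.

\medskip
{\bf Case 3b: $f^2=0$ and $(c+h_\infty)\cdot f \le 0$.} Now $f$ is a single generator, and $\eta = yf+h$ with $y \to \infty$. Since $c \cdot \eta>0$, we have $c \cdot f \ge 0$. So $c \cdot f = h_\infty \cdot f = 0$, which gives $c^2 \le 0$ and $h \to 0$. Note that $h \cdot f = \eta \cdot f>0$. For every class $x$, the class $x - \frac{x \cdot f}{H \cdot f}H$ is orthogonal to $f$ and so has nonpositive square. Hence
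\begin{equation} \label{hodge}
x^2 \le \frac{2\,(x \cdot f)(x \cdot H)}{H \cdot f}.
\end{equation}

Put $e = c-D$, so that $P = \eta+e$ and $e \cdot f = -D \cdot f \le 0$. By \eqref{eta}, \eqref{four} and \eqref{hodge},
$$
2y\,h \cdot f \le \eta^2 \le P^2 \le \frac{2\,(h \cdot f)(P \cdot H)}{H \cdot f}.
$$
Thus $P \cdot H \ge y\,f \cdot H$, that is, $-e \cdot H \le h \cdot H$. Using \eqref{hodge} again, we eventually have
$$
e^2 \le \frac{2\,(D \cdot f)(h \cdot H)}{H \cdot f} \le y\,D \cdot f \le \eta \cdot D.
$$
Together with \eqref{eta}, this gives
$$
r^2\omega^2 \le P^2-\eta^2 = 2\,\eta \cdot c - 2\,\eta \cdot D + e^2 \le r^2\omega^2 - 2rs - \eta \cdot D.
$$
On the other hand, $2rs \ge -2\,c \cdot \eta = -2\,c \cdot h \to 0$, so $rs \ge 0$. Hence $\eta \cdot D \le 0$, and $D=0$ because $\eta$ is ample.

The left side of \eqref{four} is now $c^2-2rs \le 0$, so all four terms vanish. Thus $|r'| \le |r|$, and the pairing is zero on the span of $w'$ and $w''$. By \eqref{xi}, $\xi^2 = \xi \cdot \alpha = 0$. Since $\alpha^2 = r^2t^2>0$, we get $\xi=0$. So $u=0$, and $w' = (r'/r)v$ is bounded.
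\end{proof}

\begin{theorem} \label{walls}
Let $\beta \in \Num(X)_\R$, $v \in \Lambda$, $a \ge 0$, and let $\Pi$ be a rational polyhedral nef cone. If $a=0$, assume that the end points of $(v,\beta,\Pi)$ are rational. Put $S = \{\beta\} \times \{\omega \in \Pia \mid \omega^2 \ge a\}$. Then $\Fac_S(v)$ is finite, and $S$ has a finite partition into connected semialgebraic sets on which $\M_{\beta,\omega}(v)$ is constant.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{main-prop}, and then Lemma~\ref{partition} with $V=\{v\}$. The set $\Pia$ is semialgebraic, since it is the union of the relative interiors of the faces of $\Pi$ which contain an ample class.
\end{proof}

This proves Theorem~\ref{thm1}~(i) and Theorem~\ref{thm2}~(ii). It also shows that $\bigcup_{\sigma \in S}\M_\sigma(v)$ is a finite union of sets of bounded mass, and so has bounded mass.

\section{\bf Finiteness of Harder-Narasimhan filtrations}

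In this section we study $\mass_\sigma(E;\ell)$ as a function of $\ell$. We show that it is convex and of linear growth, and we recover the HN factors from its slopes.

\begin{lemma} \label{mass-bound}
Let $\mathcal S$ have bounded mass, and let $\mathfrak B \subset \Num(X)_\R$ be compact. There is a constant $C$ such that for all $E \in \mathcal S$, $\beta \in \mathfrak B$ and $\omega \in \Amp(X)$,
$$
\mass_{\beta,\omega}(E;\re Z_{\beta,\omega}) \le C(1+\omega^2), \qquad
\mass_{\beta,\omega}(E;\im Z_{\beta,\omega}) \le C\,\omega \cdot H.
$$
\end{lemma}
\begin{proof}
The form $\ell = \im(e^{-i\pi\theta}Z)$ is nonnegative on the heart of objects with phases in $(\theta,\theta+1]$. The number $\mass_\sigma(E;\ell)$ is the sum of its values on the cohomology objects of $E$ for this heart. So $\mass_\sigma(\,\cdot\,;\ell)$ is invariant under shifts, additive on direct sums, and subadditive on exact triangles. By Theorem~\ref{known}~(iii), applied to the $\sigma_{0,H}$-HN factors, we may therefore assume that $\mathcal S$ is a bounded family of sheaves.

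There are then exact sequences $L_2 \to L_1 \to L_0 \to E \to 0$, where $L_i = \mathcal O_X(-k_iH)^{\oplus a_i}$ does not depend on $E$, and $k_iH+\beta$ is ample for all $\beta \in \mathfrak B$. Since $\mathrm{Ext}^3$ vanishes between sheaves on $X$, the sheaf $E$ is a direct summand of the complex $[L_2 \to L_1 \to L_0]$ in $\D^b(X)$. So it suffices to treat $L = \mathcal O_X(-kH)$ with $G = kH+\beta$ ample.

Since $L[1] \in \mathcal A_{\beta,\omega}$, we have $\mass_{\beta,\omega}(L;\im Z_{\beta,\omega}) = G \cdot \omega$. By Lemma~\ref{constant}, $\mass_{\beta,\omega}(L;\re Z_{\beta,\omega})$ does not change when $\omega$ moves with $\omega^2$ fixed. Taking $\omega$ proportional to $G$, we see from Theorem~\ref{known}~(iv) that it equals $|\omega^2-G^2|/2$.
\end{proof}

Fix $\beta$, and let $\mathcal Q = \R_{>0}^2 \times \Amp(X)$. For $x = (a,b,\eta) \in \R^2 \times \Num(X)_\R$, define
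$$
\ell^\pm_x = b \rk - a\,s^\beta \pm \eta \cdot c^\beta.
$$
These forms are linear in $x$. For $x \in \mathcal Q$, write $\eta = y\,\omega(x)$ with $y>0$ and $\omega(x)^2 = 2b/a$. Then
\begin{equation} \label{pencil}
\ell_x^\pm = a \re Z_{\beta,\omega(x)} \pm y \im Z_{\beta,\omega(x)}.
\end{equation}
If $(w_1,\ldots,w_k)$ is the HN-type of $E$ at $(\beta,\omega(x))$, put
\begin{equation} \label{gradient}
F_E^\pm(x) = \sum_i |\ell_x^\pm(w_i)|, \qquad
g_E^\pm(x) = \sum_i \sgn\big(\ell_x^\pm(w_i)\big)\, w_i \in \Lambda.
\end{equation}

\begin{lemma} \label{convex}
For all $x, x' \in \mathcal Q$, we have $\ell^\pm_{x'}(g_E^\pm(x)) \le F_E^\pm(x')$, with equality when $x'=x$.
\end{lemma}
\begin{proof}
We omit the sign. The equality is clear. Let $A_i$ be the HN factors of $E$ at $\omega(x)$. For $x'$ near $x$, the HN factors of $E$ at $\omega(x')$ are the HN factors $A_{ij}$ of the $A_i$. Hence
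$$
F_E(x') \ge \sum_i|\ell_{x'}(A_i)| \ge \ell_{x'}(g_E(x)).
$$
As $x' \to x$, the phases of the $A_{ij}$ tend to the phase of $A_i$, and their total mass tends to that of $A_i$. The ratio $|\ell_{x'}(A_{ij})|/|Z(A_{ij})|$ is a continuous function of $x'$ and of the phase. So $F_E$ is continuous.

Thus $F_E$ is continuous and has a local supporting linear function at every point. Such a function is convex. Otherwise, on some segment, its difference with the chord would have a positive maximum. The local support would force this difference to be constant near the first point where the maximum is attained, which is absurd. Finally, a local supporting function of a convex function is a global one.
\end{proof}

\begin{proposition} \label{HN}
Let $\beta \in \Num(X)_\Q$, let $\Pi$ be a rational polyhedral nef cone, and let $\mathcal S$ have bounded mass. Then the HN factors of the objects of $\mathcal S$ at the points of $\{\beta\} \times \Pia$ have finitely many classes.
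\end{proposition}
\begin{proof}
On each face of $\Pi$ which meets $\Amp(X)$, choose an ample class, and add to $\Pi$ finitely many rational ample generators surrounding it. The old set $\Pia$ lies in the interior of the enlarged cone. So we may assume that $\Pi$ has nonempty interior $U$, and consider only $\omega \in U$.

Suppose that there are $E_n \in \mathcal S$ and $\omega_n \in U$ such that $E_n$ has an HN factor of class $u_n$ at $\omega_n$, with the $u_n$ pairwise distinct. At each fixed $\omega$, the $E_n$ have finitely many HN-types. By Tychonoff's theorem, we can assign an HN-type $\mathbf w(\omega)$ to each $\omega \in U$ so that:
\begin{itemize}
\item[$(*)$] for every finite subset of $U$, there are infinitely many $n$ such that $E_n$ has HN-type $\mathbf w(\omega)$ at all the points $\omega$ of this subset.
\end{itemize}
For $x \in \R_{>0}^2 \times U$, define $g^\pm(x)$ from $\mathbf w(\omega(x))$ by \eqref{gradient}. Let $G^\pm \subset \Lambda$ be the set of values of $g^\pm$.

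\medskip
{\bf Step 1: $G^\pm$ is finite.} We omit the sign. Let $x_1,\ldots,x_p$ be rational generators of the cone $\R_{\ge 0}^2 \times \Pi$. Since $\beta$ is rational, we can scale them so that $g \mapsto (\ell_{x_j}(g))_j$ embeds $\Lambda$ into $\Z^p$. By $(*)$, Lemma~\ref{convex}, \eqref{pencil} and Lemma~\ref{mass-bound}, every $g \in G$ satisfies
$$
\ell_{(a,b,\eta)}(g) \le C(a+2b+\eta \cdot H)
$$
on $\mathcal Q$, and hence on its closure. So the image of $G$ in $\Z^p$ is bounded above in each coordinate.

Let $g = g(x)$ and $g' = g(x')$ satisfy $\ell_{x_j}(g) \le \ell_{x_j}(g')$ for all $j$. By $(*)$ and Lemma~\ref{convex}, $\ell_x(g') \le \ell_x(g)$. Since $x$ is a combination of all the $x_j$ with positive coefficients, $g=g'$. So distinct elements of $G$ are incomparable in $\Z^p$. By Dickson's lemma, a set of pairwise incomparable elements of $\Z_{\ge 0}^p$ is finite. Hence $G$ is finite.

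\medskip
{\bf Step 2: the set $V$ of entries of all the $\mathbf w(\omega)$ is finite.} Let $w$ be an entry of $\mathbf w(\omega) = (w_1,\ldots,w_k)$. In the plane spanned by $\re Z_{\beta,\omega}$ and $\im Z_{\beta,\omega}$, choose a basis $\ell_0,\ell_1$ with $\ell_0(w)=0$ and $\ell_1(w)>0$. For small $\epsilon>0$, neither $\ell_0+\epsilon\ell_1$ nor $\ell_0-\epsilon\ell_1$ is a multiple of $\re Z_{\beta,\omega}$ or $\im Z_{\beta,\omega}$. By \eqref{pencil}, each of them is, up to sign, a form $\ell_x^\pm$ with $\omega(x)=\omega$. So the two corresponding sums $\sum_i \sgn(\ell(w_i))w_i$ lie in $G^+ \cup G^-$ up to sign. Their difference is $2v$, where
$$
v = \sum_{\ell_0(w_i)=0} \sgn(\ell_1(w_i))\,w_i.
$$
By Step 1, $v$ lies in a finite set independent of $\omega$ and $w$. The terms of this sum are the classes of suitable shifts of HN factors of some $E_n$, all of the same phase. So $w$ is a factor of $v$ at $(\beta,\omega)$. By Theorem~\ref{walls}, $V$ is finite.

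\medskip
{\bf Step 3.} By Theorem~\ref{walls}, Lemma~\ref{partition} applies to $V$ and $\{\beta\} \times U$. Choose one point in each piece of the partition. By $(*)$, for infinitely many $n$ the HN factors of $E_n$ at these points have classes in $V$. For these $n$, the same holds at every point of $U$, so $u_n \in V$. This is impossible since the $u_n$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}~(ii)]
Let $V$ be the finite set of classes in Proposition~\ref{HN}. Apply Theorem~\ref{walls} and Lemma~\ref{partition}.
\end{proof}

\section{\bf Real classes and the large volume limit}

We now let $\beta$ vary. Lemma~\ref{key}~(i) allows us to replace $\beta$ by a nearby rational class at the cost of changing $\omega$. In this section $S = \mathfrak B \times (\omega_0+\Pi)$, as in Theorem~\ref{thm2}~(i).

\begin{lemma} \label{rationalize}
There are a rational polyhedral nef cone $\Pi'$ and a finite set $\mathfrak B' \subset \Num(X)_\Q$ with the following property. Every pair $(B,t)$ attached by \eqref{Bt} to a point of $S$ and a phase in $(0,1)$ is also attached to a point of $\mathfrak B' \times (\Pi')^{\mathrm a}$ and a phase in $(0,1)$.
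\end{lemma}
\begin{proof}
Choose $\Pi' \supset \Pi$ whose interior $U$ contains $\omega_0$. The set $O$ of $\delta \in U$ with $\omega_0/3-\delta \in U$ is open and nonempty. By compactness, there is a finite set $\mathfrak B'$ of rational classes which meets both $\beta+O$ and $\beta-O$ for every $\beta \in \mathfrak B$.

Let $(\beta,\omega) \in S$ and $B = \beta+\nu\omega$. Note that $\omega/3-\delta \in U$ for $\delta \in O$. We can choose $\beta' \in \mathfrak B'$ and $\delta \in O$ such that $B-\beta' = \pm\eta$, where
$$
\eta = |\nu|\omega-\delta \ \text{ if } |\nu| \ge 1, \qquad \eta = |\nu|\omega+\delta \ \text{ if } |\nu|<1.
$$
In both cases $\eta \in U$. In the first case $\eta^2<\nu^2\omega^2<t^2$. In the second, $\eta^2<(|\nu|+1/3)^2\omega^2<t^2$. Let $\omega'$ be the positive multiple of $\eta$ with $\omega'^2 = t^2-\eta^2$, and define $\nu'$ by $B = \beta'+\nu'\omega'$. Then $(1+\nu'^2)\omega'^2 = t^2$.
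\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}~(i)]
By Lemma~\ref{rationalize}, Lemma~\ref{key}~(i) and Theorem~\ref{walls}, each $v$ has finitely many factors of non-integral phase on $S$. With Lemma~\ref{vertical}, this shows that $\Fac_S(v)$ is finite.

Let $\mathcal S$ have bounded mass. By Lemma~\ref{partition}, it remains to show that the HN factors of its objects on $S$ have finitely many classes. By Lemma~\ref{rationalize}, Lemma~\ref{key}~(i) and Proposition~\ref{HN}, those of non-integral phase have classes in a finite set $V$. We choose $V$ so that this holds for a ball slightly larger than $\mathfrak B$.

Let $A$ be an HN factor of $E \in \mathcal S$ of integral phase at $(\beta,\omega) \in S$. For small $\epsilon$, the HN factors of $A$ at $(\beta+\epsilon\omega,\omega)$ are HN factors of $E$. Their classes are distinct, because their phases are distinct and close to each other. If $\epsilon$ avoids a countable set, a factor of integral phase has rank zero, and then $c_1=0$ by Lemma~\ref{phase1}. So $A$ has the rank and first Chern class of a sum of distinct elements of $V$.

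By Lemma~\ref{constant}, $A$ is an HN factor of $E$ at $(\beta,m\omega)$ for all $m>0$. Lemma~\ref{mass-bound} gives $|\re Z_{\beta,m\omega}(A)| \le C(1+m^2\omega^2)$. Letting $m \to 0$, we get $|s^\beta(A)| \le C$. So $\ch(A)$ lies in a finite set.
\end{proof}

We compare this with the setting of \cite{LQ}. Put $Z_m = Z_{\beta,m\omega}$. By \cite[Definition~3.2]{LQ}, a {\it mini-wall} of type $v$ in an interval $I$ is a number $m_0 \in I$ at which $Z_{m_0}(A)$ and $Z_{m_0}(E)$ have the same phase. Here $E \in \mathcal A_{\beta,\omega}$ has class $v$ and is semistable at some point of $I$, while $A \ne E$ is its first HN factor at another point of $I$. The object $E$ need not be semistable at $m_0$, so mini-walls are governed by HN-filtrations. An object of $\mathcal A_{\beta,\omega}$ is {\it polynomial semistable} \cite{Bay} if none of its subobjects has larger $Z_m$-phase for all $m \gg 0$.

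\begin{corollary} \label{cor-mini}
Let $\beta,\omega \in \Num(X)_\R$ with $\omega$ ample, and let $v \in \Lambda$.
\begin{enumerate}
\item[(i)] For every $a>0$, there are finitely many mini-walls of type $v$ in $[a,+\infty)$. If $\beta$ is rational, there are finitely many in $(0,+\infty)$.
\item[(ii)] There is $M>0$ such that there is no mini-wall of type $v$ in $[M,+\infty)$. For $m \ge M$, an object of $\mathcal A_{\beta,\omega}$ of class $v$ is $\sigma_{\beta,m\omega}$-semistable if and only if it is polynomial semistable.
\end{enumerate}
\end{corollary}
\begin{proof}
Choose $\Pi$ containing $\omega$, and use Theorem~\ref{thm2}~(i) with $\omega_0 = a\omega$, or Theorem~\ref{thm1}. The objects $E$ in the definition have bounded mass, so the objects $A$ have finitely many classes. For each class, $m^{-1}\im\big(\overline{Z_m(v)}\,Z_m(A)\big)$ is a nonzero affine function of $m^2$, so it has at most one positive zero. This proves (i).

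A semialgebraic subset of a ray is a finite union of points and intervals. So $\M_{\beta,m\omega}(v)$ is constant on some $[M,+\infty)$, and there is no mini-wall in this interval. An object which is semistable there is polynomial semistable. An object which is unstable there has a constant HN-filtration for $m \gg 0$, and its first factor violates polynomial semistability.
\end{proof}

\section{\bf Necessity of the hypotheses}

In this section we construct infinitely many walls from Lemma~\ref{lattice2}. We need the stability of rank one sheaves at large volume, in a uniform form.

\begin{lemma} \label{rank1}
Let $F$ be a torsion free sheaf of rank one. Let $\Gamma \subset \Amp(X)$ be a compact set on which $d = \omega \cdot c^\beta(F)$ is positive. Then there is $m_0$ such that $F$ is $\sigma_{\beta,m\omega}$-stable for all $\omega \in \Gamma$ and $m \ge m_0$.
\end{lemma}
\begin{proof}
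Put $\mu = \omega \cdot c^\beta/\rk$. Let $A$ be a nonzero proper subobject of $F$ in $\mathcal A_{\beta,\omega}$, with quotient $Q$. The exact sequence $0 \to \mathcal H^{-1}(Q) \to A \to F$ shows that $A$ is a torsion free sheaf whose $\mu$-HN slopes lie in $(0,d]$. The Bogomolov Inequality and the Hodge Index Theorem, applied to its $\mu$-HN factors, give $s^\beta(A) \le \rk(A)\,d^2/(2\omega^2)$.

If $Q$ is a $0$-dimensional sheaf, it has phase $1$, and $A$ does not destabilize $F$. Otherwise $\mu(A) \le d' := \max\{d/2,\, d-\delta\}$, where $\delta>0$ is a lower bound on $\Gamma$ for the degrees of curves. Indeed, $\mu(A) \le d/2$ if $\rk(A) \ge 2$, and $A$ is a subsheaf of $F$ if $\rk(A)=1$. For $m$ large, uniformly on $\Gamma$, we obtain
$$
\frac{s^\beta(A) - \rk(A)\,m^2\omega^2/2}{\omega \cdot c^\beta(A)}
\le \frac{d^2/\omega^2 - m^2\omega^2}{2d'} < \frac{s^\beta(F) - m^2\omega^2/2}{d}.
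$$
So $A$ has smaller phase than $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By Theorem~\ref{walls}, (i) implies (ii). By Remark~\ref{rmk-wall}, (ii) implies (iii). Assume that (i) fails.

If $\Pi' \subset \overline{\mathcal C}$ is a rational polyhedral cone, then so is $\Pi' \cap \Nef(X)$. Indeed, each generator of $\Pi'$ is pseudoeffective, so by the Zariski decomposition it is negative on only finitely many irreducible curves. All other curves are nonnegative on $\Pi'$. Hence $\Sigma$ lies in no such $\Pi'$. By Lemma~\ref{lattice2}, infinitely many $\xi \in \Xi_K$ take both signs on $\Sigma$.

Fix a divisor $G$ with $G-\beta$ ample. Let $v$ be the class with rank $2$, $c_1 = 2G$ and $c_2 = G^2+K$. For each $\xi$ as above, choose a $0$-dimensional subscheme $Y$ of length $K+\xi^2 \ge 0$, and put
$$
F_1 = \mathcal O_X(G+\xi) \otimes I_Y, \qquad F_2 = \mathcal O_X(G-\xi).
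$$
Then $\ch(F_1 \oplus F_2) = v$. Choose a path $\Gamma$ in $\Sigma$ at whose two ends $\xi \cdot \omega$ has opposite signs. After shortening it, we may assume that $|\xi \cdot \omega|<(G-\beta)\cdot\omega$ on $\Gamma$. By Lemma~\ref{rank1}, for large $m$ both $F_1$ and $F_2$ are stable along $m\Gamma$, with phases in $(0,1)$. At each end, for large $m$, the sheaf with the larger $\mu_\omega$-slope has the larger phase. So the phases agree at some point of $m\Gamma$, and $\ch(F_2) \in \Fac_S(v)$. These classes are distinct for distinct $\xi$, so (iii) fails.
\end{proof}

The last result shows that the hypothesis on end points cannot be dropped from Theorem~\ref{thm2}~(ii). For rays, the phenomenon goes back to Yanagida and Yoshioka \cite{YY}.

\begin{proposition} \label{abelian}
Let $X$ be an abelian surface, let $\langle v,v \rangle>0$, and let $\Pi$ be a rational polyhedral nef cone with $\Pia \ne \emptyset$. Then finitely many walls of type $kv$ meet $\{\beta\} \times \Pia$ for every $k \ge 1$ if and only if all the end points of $(v,\beta,\Pi)$ are rational.
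\end{proposition}
\begin{proof}
The classes $v$ and $kv$ have the same end points, so one direction is Theorem~\ref{walls}. Conversely, let $B_0$ be an irrational end point. Write $e^{-\beta}v = (r,c,s)$ and fix $\omega_0 \in \Pia$. If $s=0$, put $\omega = \tau\omega_0$; here $c^2>0$. If $s \ne 0$, put $\omega = \tau f+\tau^2\omega_0$, where $f$ defines $B_0$ in \eqref{endpoint}. In both cases $c \cdot \omega \ne 0$ for small $\tau>0$. Put $\nu = (s-r\omega^2/2)/(c \cdot \omega)$, and define $B$ and $t$ by \eqref{Bt}. Then $B \to B_0$ and $t \to 0$ as $\tau \to 0$.

Let $x_\tau = (1,\,B,\,(B^2-t^2)/2) \in \Lambda_\R$. Then $\langle x_\tau,x_\tau \rangle = t^2$, and by \eqref{form},
$$
\langle x_\tau,\,\cdot\, \rangle = \re Z_{\beta,\omega}+\nu \im Z_{\beta,\omega}.
$$
So $x_\tau$ is a path in the positive cone of the hyperbolic lattice $L = v^\perp \subset \Lambda$. It tends to the isotropic vector $e^{B_0}$, which spans an irrational ray. Hence it lies in no rational polyhedral subcone of the closed positive cone. By Lemma~\ref{lattice2}, infinitely many $\xi \in \Xi_K \subset L$ are orthogonal to some $x_\tau$. At such a point, $Z_{\beta,\omega}(\xi)$ is a real multiple of $Z_{\beta,\omega}(v)$.

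Choose $k$ with $k^2\langle v,v \rangle>K$. The classes $kv+\lambda\xi$ with $|\lambda| \le 1$ have positive square, while $\ker Z_{\beta,\omega}$ is negative definite. So the charges of $kv\pm\xi$ are positive multiples of $Z_{\beta,\omega}(v)$. On an abelian surface, every primitive class of positive square is the class of a stable object for generic stability conditions \cite{MYY, Yos}. Taking limits and direct sums, every class of positive square is the class of a $\sigma_{\beta,\omega}$-semistable object. Hence all these classes $kv+\xi$ are factors of $2kv$.
\end{proof}

\end{document}
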